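\documentclass[12pt,a4paper]{amsart}
\allowdisplaybreaks[1]
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HH}{\mathfrak{H}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[A short proof of a theorem on families of MZVs]
{A short proof of the Hirose--Murahara--Onozuka theorem on families of
multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirose, Murahara and Onozuka determined the $\mathbb{Q}$-linear relations among
certain sequences of multiple zeta values and interpolated these sequences by
Dirichlet series. We prove their theorem directly from the iterated integral
expression. The point is that an iterated integral cut into two pieces depends
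only on the product of two finite harmonic sums, one for each piece.
Kawashima's relation is not used, and its linear part follows as a consequence.
\end{abstract}

\maketitle

\section{Introduction}
The multiple zeta values (MZVs) are the real numbers
\[
 \zeta(k_1,\ldots,k_r):=\sum_{0<n_1<\cdots<n_r}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}}
 \qquad(k_i\in\mathbb{Z}_{\ge1},\ k_r\ge2).
\]
Hirose, Murahara and Onozuka \cite{HMO19} arranged them into infinite sequences
whose linear relations amount to the linear part of Kawashima's relation
\cite{Kaw09}. We give a short proof of their main theorem. The only fact about
MZVs that we assume is the classical iterated integral expression, recalled in
\eqref{eq:iter}.

We keep the notation of \cite{HMO19}. Put $\HH:=\mathbb{Q}\langle x,y\rangle$ and
$z:=x+y$, and write $\tau$ for the anti-automorphism of $\HH$ with $\tau(x)=y$ and
$\tau(y)=x$. The linear map $Z\colon y\HH x\to\mathbb{R}$ sends
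$yx^{k_1-1}\cdots yx^{k_r-1}$ to $\zeta(k_1,\ldots,k_r)$. The sequences in
question are
\[
 f(A,B):=\bigl(Z(Az^sB)\bigr)_{s=0}^{\infty}\qquad(A\in y\HH,\ B\in\HH x).
\]
The bilinear product $\diamond$ on $\HH$ is given by $u\diamond1=1\diamond u=u$ and
\begin{equation}\label{eq:diamond}
\begin{aligned}
 xu\diamond xv&=x(u\diamond xv)-x(yu\diamond v),\\
 xu\diamond yv&=x(u\diamond yv)+y(xu\diamond v),\\
 yu\diamond xv&=y(u\diamond xv)+x(yu\diamond v),\\
 yu\diamond yv&=y(u\diamond yv)-y(xu\diamond v).
\end{aligned}
\end{equation}
By a Dirichlet series we mean a series $\sum_{n\ge1}a_nn^{-s}$ that converges for
all $s\in\mathbb{Z}_{\ge0}$.

\begin{thm}[Main theorem of \cite{HMO19}]\label{main}
\leavevmode
\begin{enumerate}
 \item[(i)] $f(yw_1,w_2x)=f(y,(\tau(w_1)\diamond w_2)x)$ for all $w_1,w_2\in\HH$.
 \item[(ii)] An element $w\in\HH$ satisfies $f(y,wx)=0$ if and only if $w=0$.
 \item[(iii)] Given $A\in y\HH$ and $B\in\HH x$, exactly one pair $(L_1,L_2)$ of
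 Dirichlet series satisfies $f(A,B)=(L_1(s)+sL_2(s))_{s=0}^{\infty}$.
\end{enumerate}
\end{thm}

We read off (i) from an explicit formula. For $n\in\mathbb{Z}_{\ge1}$, define
finite harmonic sums $G_w(n)$, linear in $w\in\HH$, by $G_1(n):=1$ and
\[
 G_{xw}(n):=-\sum_{0<m<n}\frac{G_w(m)}{m},\qquad
 G_{yw}(n):=\sum_{0<m\le n}\frac{G_w(m)}{m}.
\]
Adding the two gives $G_{zw}(n)=G_w(n)/n$.

\begin{thm}\label{formula}
For $u,v\in\HH$ and $s\in\mathbb{Z}_{\ge0}$,
\[
 Z(y\tau(u)z^svx)=\sum_{N=1}^{\infty}\frac{1}{N+1}
 \sum_{n=1}^{N}(-1)^{n-1}\binom{N-1}{n-1}\frac{G_u(n)G_v(n)}{n^{s+2}}.
\]
\end{thm}

The right-hand side involves $u$ and $v$ only through $G_uG_v$, and
\eqref{eq:diamond} is just the rule for multiplying these sums. This is why (i)
holds.

\begin{rem}
The proof in \cite{HMO19} derives (i) from the linear part of Kawashima's
relation, and (ii) and (iii) from three results on the Kawashima function quoted
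from \cite{Yam17}. Kawashima \cite{Kaw09} obtained his relation from the theory of
Newton series. Kaneko and Yamamoto \cite[Section 6]{KY18} deduced it from the
double shuffle relation, the regularization theorem and duality. Kaneko, Xu and
Yamamoto \cite{KXY21} deduced it from a regularization theorem for MZVs of Hurwitz
type, and the treatment of the linear part in \cite{HMO21} starts from their
result. A version for finite sums is given in \cite[Section 5]{HMSW25}. Our proof
needs no Newton series, regularization or Kawashima function. Their place is taken
by a few integrals of rational functions in one variable.
\end{rem}

\begin{rem}
Several of our ingredients are known, although we prove all of them.
Lemma~\ref{product} is the harmonic product formula in other letters
(cf.\ \cite[Section 2]{HMO19}). Cube integrals of the shape used in
Lemma~\ref{key} go back to Beukers, Vasilyev and Zlobin (see \cite{Beu79,Zlo02}).
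For harmonic sums and zeta-star values they are found in Yamamoto \cite{Yam14}, in
other coordinates, and in Li \cite{Li23,Li26}. Our variable $q$ is, up to sign,
that of Landen's transformation, which is also used in \cite{HMO21}, and binomial
transforms of harmonic sums are central to \cite{Kaw09}. The deduction of (ii) from
Lemmas~\ref{unique} and~\ref{indep} follows \cite[Section 3]{HMO19}. The step that
we have not seen elsewhere is to apply the cube integral to both pieces of an
iterated integral, which gives Theorem~\ref{formula} by one substitution.
\end{rem}

\begin{ex}[The linear part of Kawashima's relation]
By the last line of \eqref{eq:diamond} and Theorem~\ref{main} (i) at $s=0$,
\[
 Z((yu\diamond yv)x)=Z(y\tau(u)yvx)-Z(y\tau(xu)vx)=0\qquad(u,v\in\HH).
\]
This is the linear part of Kawashima's relation in the form given in
\cite[Section 2]{HMO19}. For $u=v=1$ it reads $\zeta(1,2)=\zeta(3)$.
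\end{ex}

\section{Proof of Theorem \ref{main} (i)}

\begin{lem}\label{product}
For $u,v\in\HH$ and $n\ge1$, we have $G_{u\diamond v}(n)=G_u(n)G_v(n)$.
\end{lem}

\begin{proof}
We argue for monomials, by induction on the total degree. The claim is clear if
one factor is $1$. Put $c_{ij}:=G_u(i)G_v(j)/(ij)$ for $i,j\ge1$. The rules
\eqref{eq:diamond} and the induction hypothesis give
\begin{align*}
 G_{xu\diamond xv}(n)&=\sum_{j<i<n}c_{ij}+\sum_{i\le j<n}c_{ij}=G_{xu}(n)G_{xv}(n),\\
 G_{xu\diamond yv}(n)&=-\sum_{j\le i<n}c_{ij}-\sum_{i<j\le n}c_{ij}=G_{xu}(n)G_{yv}(n),\\
 G_{yu\diamond xv}(n)&=-\sum_{j<i\le n}c_{ij}-\sum_{i\le j<n}c_{ij}=G_{yu}(n)G_{xv}(n),\\
 G_{yu\diamond yv}(n)&=\sum_{j\le i\le n}c_{ij}+\sum_{i<j\le n}c_{ij}=G_{yu}(n)G_{yv}(n).
 \qedhere
\end{align*}
\end{proof}

Next we set up the integrals. On $(0,\infty)$, consider the positive measures
\[
 \omega_x:=\frac{dq}{q(q+1)},\qquad \omega_y:=\frac{dq}{q+1},\qquad
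 \omega_z:=\omega_x+\omega_y=\frac{dq}{q}.
\]
Define $I_B(q)$, linear in $B\in\HH x$, by
\[
 I_{b_1\cdots b_k}(q):=\int_{q<q_1<\cdots<q_k<\infty}
 \omega_{b_1}(q_1)\cdots\omega_{b_k}(q_k)\qquad(b_i\in\{x,y,z\},\ b_k=x).
\]
This converges for $q>0$ because $b_k=x$. The substitution $t=q/(q+1)$ turns $dt/t$
and $dt/(1-t)$ into $\omega_x$ and $\omega_y$. Hence the usual expression of MZVs
as iterated integrals of these two forms over $0<t_1<\cdots<t_k<1$ (see
\cite{Zag94}) becomes
\begin{equation}\label{eq:iter}
 Z(B)=I_B(0)\qquad(B\in y\HH x).
\end{equation}

From now on, a \emph{word} is a possibly empty product of the letters $y$ and $z$.
The words form a basis of $\HH$. To each word $w$ we attach a random variable
$\xi_w$ with values in $(0,1)$ by
\[
 \xi_1:=T,\qquad \xi_{zw}:=T\xi_w,\qquad \xi_{yw}:=T\xi_w+1-T,
\]
where at each step $T$ is a new independent variable, uniform on $(0,1)$. Thus
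$\xi_w$ is a polynomial on a unit cube, and the expectation $\E$ is the integral
over that cube. Whenever we interchange infinite sums and integrals below, the
terms are non-negative.

\begin{lem}[Key lemma]\label{key}
For a word $w$, an integer $n\ge1$ and a real number $q>0$,
\[
 \E\bigl[\xi_w^{\,n-1}\bigr]=\frac{G_w(n)}{n},\qquad
 \E\Bigl[\frac{1}{q+\xi_w}\Bigr]=I_{wx}(q).
\]
\end{lem}

\begin{proof}
For $w=1$, both sides of the first identity are $1/n$, and both sides of the second
are $\log(1+1/q)$. For $0<a<1$ and $c\in\{0,1\}$, we have
\begin{align}
 \int_0^1\bigl(ta+(1-t)c\bigr)^{n-1}dt
 &=\begin{cases}a^{n-1}/n&(c=0),\\ (1+a+\cdots+a^{n-1})/n&(c=1),\end{cases}\notag\\
 \int_0^1\frac{dt}{q+ta+(1-t)c}
 &=\frac{1}{a-c}\log\frac{q+a}{q+c}
 =\int_q^\infty\frac{1}{p+a}\,\frac{dp}{p+c}.\label{eq:log}
\end{align}
Put $a=\xi_w$ and take expectations. If the lemma holds for $w$, the case $c=0$
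gives it for $zw$, and the case $c=1$ gives it for $yw$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Since $G_{z^sv}(n)=G_v(n)/n^s$, we may assume $s=0$. By bilinearity, we may also
assume that $u$ and $v$ are words. Let $\alpha$ and $\beta$ be independent copies of
$\xi_u$ and $\xi_v$.

Let $F(q)$ be the iterated integral of $y\tau(u)=\tau(ux)$ over
$0<q_1<\cdots<q_k<q$. The inversion $q_i\mapsto1/q_i$ reverses the order of the
variables and exchanges the measures $\omega_x$ and $\omega_y$. So Lemma~\ref{key}
gives
\[
 F(q)=I_{ux}(1/q)=\E\Bigl[\frac{q}{1+q\alpha}\Bigr],\qquad
 F'(q)=\E\Bigl[\frac{1}{(1+q\alpha)^2}\Bigr],
\]
where we may differentiate under $\E$ because the derivative is bounded by $1$. In
the integral \eqref{eq:iter} for $y\tau(u)vx$, call $q$ the variable of the last
letter of $y\tau(u)$, and integrate over the other variables first. This gives
\[
 Z(y\tau(u)vx)=\int_0^\infty F'(q)I_{vx}(q)\,dq
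 =\E\Bigl[\int_0^\infty\frac{dq}{(1+q\alpha)^2(q+\beta)}\Bigr].
\]
The inner integral depends only on the product $\alpha\beta$. Indeed, the
substitution $t=1/(1+q\alpha)$ transforms it into
\[
 \int_0^1\frac{t\,dt}{1-t(1-\alpha\beta)}
 =\sum_{N=1}^\infty\frac{(1-\alpha\beta)^{N-1}}{N+1}.
\]
Take expectations term by term, and expand each $(1-\alpha\beta)^{N-1}$ by the
binomial theorem. The formula follows, since independence and Lemma~\ref{key} give
$\E[(\alpha\beta)^{n-1}]=G_u(n)G_v(n)/n^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Apply Theorem~\ref{formula} to the pairs $(u,v)=(\tau(w_1),w_2)$ and
$(u,v)=(1,\tau(w_1)\diamond w_2)$. The two right-hand sides agree by
Lemma~\ref{product}.
\end{proof}

\section{Proofs of Theorem \ref{main} (ii) and (iii)}
The Dirichlet series also come from Lemma~\ref{key}. For a word $w$, put
$D_w(n):=\E[-\xi_w^{\,n-1}\log\xi_w]$, and extend this linearly to $w\in\HH$.

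\begin{prop}\label{exist}
For $w\in\HH$ and $s\in\mathbb{Z}_{\ge0}$,
\[
 Z(yz^swx)=\sum_{n=1}^\infty\frac{D_w(n)}{n^s}+s\sum_{n=1}^\infty\frac{G_w(n)}{n^{s+2}},
\]
and both series converge absolutely.
\end{prop}

\begin{proof}
We may assume that $w$ is a word, say of length $k$. By \eqref{eq:iter},
Lemma~\ref{key}, and \eqref{eq:log} with $q=0$ and $c=1$,
\begin{equation}\label{eq:sumD}
 Z(ywx)=\int_0^\infty I_{wx}(p)\,\frac{dp}{p+1}
 =\E\Bigl[\frac{-\log\xi_w}{1-\xi_w}\Bigr]=\sum_{n=1}^\infty D_w(n).
\end{equation}
So the non-negative numbers $D_w(n)$ are finite and summable. Also
$0\le G_w(n)\le(1+\log n)^k$ by induction on $k$. Hence both series converge
absolutely.

We have $\xi_{z^sw}=T_1\cdots T_s\,\xi_w$ with independent factors, where
$\E[T_i^{n-1}]=1/n$ and $\E[-T_i^{n-1}\log T_i]=1/n^2$. Writing the logarithm of
this product as a sum, we get
\[
 D_{z^sw}(n)=\frac{D_w(n)}{n^s}+\frac{s}{n^{s+1}}\cdot\frac{G_w(n)}{n}.
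\]
Now apply \eqref{eq:sumD} to the word $z^sw$.
\end{proof}

\begin{lem}\label{unique}
If Dirichlet series $L_1(s)=\sum a_nn^{-s}$ and $L_2(s)=\sum b_nn^{-s}$ satisfy
$L_1(s)+sL_2(s)=0$ on $\mathbb{Z}_{\ge0}$, then all $a_n$ and $b_n$ vanish.
\end{lem}

\begin{proof}
Convergence at $s=0$ gives a bound $|a_n|,|b_n|\le M$. Suppose that $N$ is the least
index with $(a_N,b_N)\ne(0,0)$. For integers $s\ge2$,
\[
 |a_N+sb_N|\le M(1+s)\sum_{n>N}\Bigl(\frac Nn\Bigr)^s
 \le M(1+s)\Bigl(\frac{N}{N+1}\Bigr)^{s-2}N^2\zeta(2).
\]
The last expression tends to $0$ as $s\to\infty$. This forces $a_N=b_N=0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
By (i), we have $f(A,B)=f(y,wx)$ for some $w\in\HH$. Proposition~\ref{exist} gives
existence, and Lemma~\ref{unique} gives uniqueness.
\end{proof}

For (ii) we use the classical linear independence of iterated integrals. We include
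the standard differential argument (cf.\ \cite{DDMS11}).

\begin{lem}\label{indep}
Let $\mathcal{M}$ consist of $1$ and the monomials in $x,y$ that end in $x$, and put
$I_1:=1$. The functions $I_B$ $(B\in\mathcal{M})$ on $(1,\infty)$ are linearly
independent over $\mathbb{R}(q)$.
\end{lem}

\begin{proof}
Suppose that $\sum_BR_BI_B=0$ is a non-trivial relation, and put $R_B:=0$ for
monomials outside $\mathcal{M}$. Choose the relation so that the largest degree $d$
of a monomial occurring in it is minimal and, subject to this, the number of
monomials of degree $d$ is minimal. Then $d\ge1$. After a division, $R_{bC}=1$ for
some monomial $bC$ of degree $d$, with $b\in\{x,y\}$ and $C\in\mathcal{M}$.
Differentiation gives
\[
 \sum_{B\in\mathcal{M}}\Bigl(R_B'-\frac{R_{xB}}{q(q+1)}-\frac{R_{yB}}{q+1}\Bigr)I_B=0.
\]
This relation has no monomial of degree above $d$ and fewer of degree $d$, so all
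its coefficients vanish. Thus $R_B$ is constant when $B$ has degree $d$, and
\[
 R_C'=\frac{R_{xC}}{q}+\frac{R_{yC}-R_{xC}}{q+1}.
\]
The derivative of a rational function has no non-zero residue. Hence
$R_{xC}=R_{yC}=0$, contrary to $R_{bC}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Suppose that $f(y,wx)=0$. By Proposition~\ref{exist} and Lemma~\ref{unique}, we
have $G_w(n)=0$ for all $n$. Lemma~\ref{key} and the geometric series give
\[
 I_{wx}(q)=\sum_{n=1}^\infty(-1)^{n-1}\frac{G_w(n)}{nq^n}\qquad(q>1),
\]
first for words and then, by linearity, for all elements of $\HH$. So $I_{wx}$
vanishes on $(1,\infty)$, and $w=0$ by Lemma~\ref{indep}. The converse is clear.
\end{proof}

\end{document}
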